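\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{note}[definition]{Note}

\def\qed{\hfill$\Box$\medskip}
\def\R{\mathbb R}
\renewcommand{\labelenumi}{$(\roman{enumi})$}

\begin{document}

\title{\bf Time-Band Limiting Characterizes Leonard Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ denote a probability measure on the real line with orthonormal
polynomials $p_0,p_1,\ldots$. A function is limited in time by projecting it
onto the span of $p_0,\ldots,p_N$, and in band by restricting it to a half
line. It has been known since the 1980s that the combined limiting operator
commutes with a tridiagonal matrix when the $p_n$ come from a Leonard pair, or
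are the Jacobi, Laguerre or Hermite polynomials. We prove two converses, in
which the second eigenvalue equation is recovered from the commutation alone.
Call a real symmetric irreducible tridiagonal matrix a {\it Jacobi matrix}.

\medskip
\noindent
{\bf Theorem 1} {\it Assume $\mu$ consists of masses $w_0,\ldots,w_d$ at
$\theta_0<\cdots<\theta_d$, where $d\ge46$. Each of the matrices
$$\Big(\sqrt{w_iw_j}\,\sum_{n=0}^Np_n(\theta_i)p_n(\theta_j)\Big)_{0\le i,j\le K}
\qquad(0\le N,K\le d)$$
commutes with some Jacobi matrix if and only if there is a Leonard pair
$(A,A^*)$ with eigenvalue sequence $\theta_0,\ldots,\theta_d$ such that $A$ is
multiplication by $x$ and the $p_n$ are eigenvectors of $A^*$.}

\medskip
\noindent
{\bf Theorem 2} {\it Assume $\mu$ has a continuous positive density on some
open interval $I$. Each of the matrices
$$\Big(\int_{-\infty}^cp_mp_n\,d\mu\Big)_{0\le m,n\le N}\qquad(N\ge0,\ c\in I)$$
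commutes with some Jacobi matrix if and only if $\mu$ is a Jacobi, Laguerre or
Hermite measure.}
\end{abstract}

\section{Leonard Pairs}

All vector spaces in this paper are real unless stated otherwise. A tridiagonal
matrix is {\it irreducible} if no entry next to its diagonal is zero, and a
{\it Jacobi matrix} is a symmetric irreducible tridiagonal matrix.

\begin{definition}
\rm
\cite{Ter}
Two linear transformations $A,A^*$ of a nonzero finite dimensional vector
space form a {\it Leonard pair} if each of them is represented by an
irreducible tridiagonal matrix in some eigenbasis of the other.
\end{definition}

Fix a probability measure $\mu$ on $\R$ with finite moments, and write
$\mu(f)=\int f\,d\mu$. Let $P=\R[x]$, and let $P_n$ consist of the polynomials
of degree at most $n$. Let $p_0,p_1,\ldots$ be the orthonormal polynomials of
$\mu$, and let $A$ be multiplication by $x$. When $\mu$ has finite support, $A$
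is diagonal in one basis of $L^2(\mu)$ and irreducible tridiagonal in the basis
$p_0,p_1,\ldots$. Rarely is there a map $A^*$, diagonal in the second basis, that
completes $A$ to a Leonard pair. By Leonard's theorem \cite{Leo,Ter} this happens
only for the $q$-Racah polynomials and their relatives.

Hartwig \cite{Har} studied a Leonard pair through its standard flags, and
showed that coincidences among flags constrain the eigenvalues. Two of these
flags make sense for every $\mu$. The {\it time flag} is
$P_0\subset P_1\subset\cdots$, and the {\it band flag} consists of the spaces of
functions supported on $(-\infty,c]$. We ask whether the existence of $A^*$ can
be read from the angles between the components of these two flags. Computing
these angles is the problem of time and band limiting.

For the Fourier transform that problem was solved by Slepian, Landau and
Pollak. The limiting operator commutes with a second order differential
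operator, which Slepian regarded as a lucky accident \cite{Sle}. The same
accident was found for the classical orthogonal polynomials \cite{Gru83,GLP},
and by Perlstadt \cite{Pst} and Perline \cite{Per} for discrete families.
The wish to explain it led Duistermaat and Gr\"unbaum \cite{DG} to the
bispectral problem. One direction is now well understood: a second eigenvalue
equation produces a commuting operator \cite{Per,GVZ,CY}. For a Leonard pair
this is the algebraic Heun operator \cite{GVZ,NT}, which is also used to compute
entanglement in fermion chains \cite{CNV}.

Much less is known about whether commutation forces a second eigenvalue
equation. The converse results that we know of concern Toeplitz matrices
\cite{Gru81}, Hankel matrices \cite{Gru82} and convolution kernels \cite{GH}.
The classifications of Bochner \cite{Boc} and Leonard \cite{Leo}, and the recent
solution of the Bochner--Krall problem \cite{CS}, take the second eigenvalue
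equation as their hypothesis.

We prove the converse for orthogonal polynomials in two settings. Theorem
\ref{th:one} treats measures with finite support and shows that commutation
produces a Leonard pair. Theorem \ref{th:two} treats measures with a density on
some interval and shows that commutation produces a classical second order
differential equation. Nothing is assumed about the form of the commuting
matrices beyond their being Jacobi matrices, or about how they depend on the
cutoffs. The two proofs are independent. They occupy Sections 3--5 and Sections
6--9.

Some of the ideas have precedents. Biquadratic curves occur as grids for
difference operators in \cite{SZ}. Counting operators of bounded degree is used
in \cite{CY} to construct commuting operators; here a count is used to force
relations among them. Lemma \ref{lem:ang} is the standard fact about Angelesco
systems.

\section{Time And Band Limiting}

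This section defines the limiting matrices and reviews the known direction of
each theorem.

\begin{definition}
\label{def:fin}
\rm
Assume $\mu$ consists of masses $w_i>0$ at $\theta_0<\cdots<\theta_d$. Identify
$L^2(\mu)$ with $P_d$. The {\it point basis} consists of the normalized
indicator functions of $\theta_0,\ldots,\theta_d$, in this order. For
$0\le N,K\le d$ let $C_{N,K}$ be the matrix with entries
$$\sqrt{w_iw_j}\,\sum_{n=0}^Np_n(\theta_i)p_n(\theta_j),\qquad0\le i,j\le K.$$
We say $\mu$ has {\it Leonard type} if some linear map $A^*$ is diagonal in the
basis $p_0,\ldots,p_d$ and irreducible tridiagonal in the point basis. In that
case $(A,A^*)$ is a Leonard pair with eigenvalue sequence
$\theta_0,\ldots,\theta_d$.
\end{definition}

\begin{definition}
\label{def:inf}
\rm
Assume $\mu$ has infinite support. For $N\ge0$ and $c\in\R$ let $G_N(c)$ be the
matrix with entries
$$\int_{(-\infty,c]}p_mp_n\,d\mu,\qquad0\le m,n\le N.$$
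We call $\mu$ {\it classical} if it is the image of a Jacobi, Laguerre or
Hermite measure under an invertible affine map of $\R$.
\end{definition}

If $\Pi$ is the time projection and $Q$ is the band projection, then $C_{N,K}$
represents $Q\Pi Q$ and $G_N(c)$ represents $\Pi Q\Pi$.

\begin{lemma}
\label{lem:per}
{\rm\cite{Per,GVZ}}
If $\mu$ has Leonard type, then each $C_{N,K}$ commutes with a Jacobi matrix.
\end{lemma}

{\it Proof.} If $N=d$ then $C_{N,K}$ is the identity, and if $K=d$ we may use
$A^*$. Otherwise write $A^*p_n=\theta_n^*p_n$ and consider the symmetric map
$$AA^*+A^*A-(\theta_N^*+\theta_{N+1}^*)A-(\theta_K+\theta_{K+1})A^*.$$
It is tridiagonal in both bases. Its $(N,N+1)$ entry in the basis
$p_0,\ldots,p_d$ is zero. Its $(i,i+1)$ entry in the point basis is
$(\theta_i+\theta_{i+1}-\theta_K-\theta_{K+1})A^*_{i,i+1}$, which is zero
exactly when $i=K$. So the map commutes with both projections, and its block
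with indices $0,\ldots,K$ is the required matrix.
\qed

\begin{lemma}
\label{lem:gru}
{\rm\cite{Gru83,GVZ}}
If $\mu$ is classical, then each $G_N(c)$ commutes with a Jacobi matrix.
\end{lemma}

{\it Proof.} We may assume $c$ is interior to the support. The density $w$
satisfies $(\sigma w)'=\tau w$, where $\sigma=\sigma_2x^2+\cdots$ and
$\tau=\tau_1x+\cdots$ with $\sigma_2\le0$ and $\tau_1<0$. Put
$Tf=w^{-1}\big((x-c)\sigma wf'\big)'$. Then $Tx^n=t_nx^{n+1}+\cdots$, where
$t_n=n^2\sigma_2+n\tau_1$ is strictly decreasing. Integration by parts shows that
$T$ is symmetric for the restriction of $\mu$ to either side of $c$. Hence
$T-t_NA$ acts on $P_N$ as a Jacobi matrix that commutes with $G_N(c)$.
\qed

We will use Bochner's theorem in the following form, which includes the fact
that a classical measure is determined by its moments.

\begin{theorem}
\label{th:boc}
{\rm\cite{Boc}, \cite{Chi}}
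Assume $\mu$ has infinite support. If every $p_n$ is an eigenvector of
$f\mapsto\sigma f''+\tau f'$, where $0\ne\sigma\in P_2$ and $\tau\in P_1$, then
$\mu$ is classical.
\end{theorem}

\section{Currents}

From here to the end of Section 5, $\mu$ is as in Definition \ref{def:fin} and
$d\ge46$. This section restates commutation in terms of sums of polynomials.

An {\it edge function} is a sequence $\rho=(\rho_0,\ldots,\rho_{d-1})$. Edge
functions are multiplied entry by entry. With the convention
$\rho_{-1}=\rho_d=0$, define $\nabla\rho\in P_d$ by
$$(\nabla\rho)(\theta_i)=\frac{\rho_i-\rho_{i-1}}{w_i},\qquad0\le i\le d.$$
Let $\Omega_k$ be the space of edge functions $\rho$ with $\nabla\rho\in P_k$.

\begin{lemma}
\label{lem:om}
We have $\dim\Omega_k=k$ for $0\le k\le d$. A nonzero element of $\Omega_{22}$
has at least three nonzero entries.
\end{lemma}

{\it Proof.} The map $\nabla$ is a bijection from the edge functions onto the
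functions of mean zero. This gives the first claim. If $\rho\in\Omega_{22}$ has
at most two nonzero entries, then $\nabla\rho$ has at least $d-3>22$ zeros, so
$\rho=0$.
\qed

Define edge functions $\xi,\eta$ by $\xi_i=\theta_i+\theta_{i+1}$ and
$\eta_i=\theta_i\theta_{i+1}$. We call $(\xi_i,\eta_i)$ an {\it edge point}. Let
$\mathcal S_k$ be the space of edge functions that are polynomials in $\xi,\eta$
of total degree at most $k$. For $f,g\in P$ put
$$[f,g]_i=\frac{f(\theta_i)g(\theta_{i+1})-f(\theta_{i+1})g(\theta_i)}
{\theta_{i+1}-\theta_i}.$$
For $a<b$, the function $[x^a,x^b]$ is $\eta^a\xi^{b-a-1}$ plus terms of lower
total degree. So the functions $[f,g]$ with $f,g\in P_k$ span
$\mathcal S_{k-1}$.

\begin{definition}
\rm
Let $T$ be symmetric and tridiagonal in the point basis. The {\it current} of
$T$ is the edge function
$\rho_i=\sqrt{w_iw_{i+1}}\,(\theta_{i+1}-\theta_i)\,T_{i,i+1}$.
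\end{definition}

Expanding both sides at $\theta_i$ gives Green's formula
\begin{equation}
f\,Tg-g\,Tf=\nabla(\rho\,[f,g]).
\label{eq:green}
\end{equation}

\begin{definition}
\rm
We call $\mu$ {\it admissible} if $C_{N,K}$ commutes with a Jacobi matrix
whenever $2\le N\le11$ and $K\in\{d-1,d\}$.
\end{definition}

\begin{lemma}
\label{lem:R}
Assume $\mu$ is admissible and $2\le N\le11$. There is a two dimensional space
$\mathcal R_N$ of edge functions, containing one with no zero entry, such that
\begin{equation}
\mathcal R_N\,\mathcal S_{k-1}\subseteq\Omega_{N+k},\qquad1\le k\le N.
\label{eq:RS}
\end{equation}
\end{lemma}

{\it Proof.} The matrix $C_{N,d}$ is the projection onto $P_N$. A Jacobi matrix
that commutes with it preserves $P_N$, and its current has no zero entry.

Next let $J$ be a Jacobi matrix that commutes with $C_{N,d-1}$. We have
$C_{N,d-1}=BB^t$, where $B$ has entries $\sqrt{w_i}\,p_n(\theta_i)$ for $i<d$ and
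$n\le N$. The columns of $B$ are independent and $J$ preserves their span, so
$JB=BS$ for some matrix $S$. Now $BSB^t=JBB^t=BB^tJ=BS^tB^t$, so $S=S^t$.

View $S$ as a map on $P_N$. It is symmetric for $\mu$. Since $J$ is symmetric,
$S$ is also symmetric for the measure obtained by deleting the mass at
$\theta_d$. Subtracting, we get $(Sf)(\theta_d)=(S1)(\theta_d)f(\theta_d)$ for
$f\in P_N$. Therefore the block diagonal matrix $J\oplus(S1)(\theta_d)$
preserves $P_N$. Its current vanishes at the last edge only.

Let $\mathcal R_N$ be the span of these two currents. Then (\ref{eq:RS})
follows from (\ref{eq:green}) with $f,g\in P_k$.
\qed

\section{The Conic}

In this section $\mu$ is admissible. We show that the edge points lie on a
conic, and we use the conic to describe the spaces $\Omega_{2N}$.

\begin{lemma}
The edge points are distinct and lie on a nondegenerate conic.
\end{lemma}

{\it Proof.} Identify the $i^{\rm th}$ edge point with the polynomial
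$(x-\theta_i)(x-\theta_{i+1})$. On the interval $(\theta_i,\theta_{i+1})$ this
polynomial is negative and all the others are positive. So no edge point is a
convex combination of others. In particular no three are collinear.

Let $\rho,\tilde\rho$ be a basis of $\mathcal R_2$ in which $\rho$ has no zero
entry. Multiplication maps the six dimensional space
$\mathcal R_2\otimes\mathcal S_1$ into $\Omega_4$. Hence there are two linearly
independent pairs $(F_1,\tilde F_1)$, $(F_2,\tilde F_2)$ of polynomials in
$\xi,\eta$ of degree at most one such that $\rho F_j+\tilde\rho\tilde F_j=0$.
The polynomial $F_1\tilde F_2-F_2\tilde F_1$ vanishes at every edge point.

We check that this polynomial is nonzero. If $F_1,\tilde F_1$ were linearly
dependent, a nonzero element of $\mathcal R_2$ would be supported on collinear
edge points, contrary to Lemma \ref{lem:om}. So $F_1,\tilde F_1$ are coprime and
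not both constant. The equation $F_1\tilde F_2=F_2\tilde F_1$ would therefore
make the second pair a constant multiple of the first, which it is not.

Finally, two lines contain at most four edge points, so the curve is a
nondegenerate conic.
\qed

Let $\Lambda_k$ denote the polynomials of degree at most $k$ in a variable
$\lambda$. Parametrize the conic by
$$(1:\xi:\eta)=(q_0(\lambda):q_1(\lambda):q_2(\lambda)),$$
where $q_0,q_1,q_2$ is a basis of $\Lambda_2$. Define
\begin{equation}
\Psi(x,\lambda)=x^2q_0(\lambda)-xq_1(\lambda)+q_2(\lambda)
=\psi_2(x)\lambda^2+\psi_1(x)\lambda+\psi_0(x).
\label{eq:Psi}
\end{equation}
We choose the point $\lambda=\infty$ of the conic so that it avoids the edge
points, the line at infinity, and the line $a^2-a\xi+\eta=0$ for each complex
point $(0:1:a)$ of the conic. Only finitely many choices are excluded. With this
choice $\deg q_0=2$, and
\begin{equation}
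\Psi(x,\alpha)\mbox{ is coprime to }\psi_2(x)
\mbox{ for each complex root $\alpha$ of $q_0$.}
\label{eq:cop}
\end{equation}
The edge points have distinct real parameters $\lambda_0,\ldots,\lambda_{d-1}$,
none of which is a root of $q_0$. Through them we regard each element of
$\Lambda_k$ as an edge function; this is injective for $k<d$. By construction
\begin{equation}
\Psi(\theta_i,\lambda_i)=\Psi(\theta_{i+1},\lambda_i)=0,\qquad0\le i<d.
\label{eq:inc}
\end{equation}

\begin{lemma}
\label{lem:g}
For $2\le N\le11$ there is an edge function $g_N$ with no zero entry such that
$$\mathcal R_N=g_N\,q_0^{N-1}\Lambda_1,\qquad\qquad
\Omega_{2N}=g_N\,\Lambda_{2N-1}.$$
\end{lemma}

{\it Proof.} Take a basis $\rho,r\rho$ of $\mathcal R_N$ in which $\rho$ has no
zero entry. We have $\mathcal S_{N-1}=q_0^{1-N}\Lambda_{2N-2}$, so by
(\ref{eq:RS}) the space $\Lambda_{2N-2}+r\Lambda_{2N-2}$ has dimension at most
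$2N$. Hence
$$H=\{h\in\Lambda_{2N-2}:rh\in\Lambda_{2N-2}\}$$
has codimension at most one in $\Lambda_{2N-2}$.

For $h\in H$ let $\hat h\in\Lambda_{2N-2}$ represent $rh$. If $h_1,h_2\in H$
then $h_1\hat h_2-h_2\hat h_1$ has $d>4N-4$ zeros, so it is zero. Thus the
rational function $\hat h/h$ is the same for all nonzero $h\in H$. Write it as
$a/b$ in lowest terms and put $m=\max(\deg a,\deg b)$. Then
$H\subseteq b\Lambda_{2N-2-m}$, so $m\le1$.

The elements of $H$ have at most one common zero. If $m=0$, then $r$ is
therefore constant away from one edge, and some nonzero element of
$\mathcal R_N$ has a single nonzero entry. This contradicts Lemma \ref{lem:om}.
So $m=1$ and $H=b\Lambda_{2N-3}$. In particular $rb=a$ at every edge, and $b$
vanishes at no edge. Put $g_N=\rho/(b\,q_0^{N-1})$. This gives the first
equation. By (\ref{eq:RS}) we have $g_N\Lambda_{2N-1}\subseteq\Omega_{2N}$, and
both spaces have dimension $2N$.
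\qed

\begin{lemma}
\label{lem:m}
For $2\le N\le10$ we have $g_N=g_{N+1}m_N$, where $m_N$ is a polynomial in
$\lambda$ of degree two whose complex roots are roots of $q_0$.
\end{lemma}

{\it Proof.} Since $\Omega_{2N}\subseteq\Omega_{2N+2}$, we can write
$g_N=g_{N+1}m_N$ with $m_N\in\Lambda_{2N+1}$. Moreover
$m_N\Lambda_{2N-1}\subseteq\Lambda_{2N+1}$ as edge functions. If $\deg m_N\ge3$,
the left side contains a polynomial of degree $2N+2$, which is impossible as
$2N+2<d$. So $\deg m_N\le2$. By (\ref{eq:RS}) we also have
$\mathcal R_{N+1}\subseteq\Omega_{N+2}\subseteq\Omega_{2N}$, that is,
$q_0^N\Lambda_1\subseteq m_N\Lambda_{2N-1}$. Therefore $m_N$ divides $q_0^N$ and
has degree two.
\qed

The next lemma shows that the conic is in special position.

\begin{lemma}
\label{lem:loop}
There exist $N$ with $2\le N\le10$ and $\alpha\in\R$ such that
$q_0(\alpha)=q_1(\alpha)=0$ and $m_N$ is a scalar multiple of
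$(\lambda-\alpha)^2$.
\end{lemma}

{\it Proof.} In this proof we allow complex coefficients. For
$h\in\Lambda_{21}$ put $D(h)=\nabla(g_{11}h)\in P_{22}$. For $h\in\Lambda_{19}$
put
$$\Delta(h)=D(h)D(\lambda^2h)-D(\lambda h)^2\in P_{44}.$$
This polynomial vanishes at $\theta_0$ and $\theta_d$. For $0<i<d$, writing
$g=g_{11}$, we compute
\begin{equation}
\Delta(h)(\theta_i)=-w_i^{-2}\,(g)_{i-1}(g)_i\,(\lambda_i-\lambda_{i-1})^2\,
h(\lambda_{i-1})h(\lambda_i).
\label{eq:Del}
\end{equation}
For these $i$, (\ref{eq:inc}) gives
$\Psi(\theta_i,\alpha)=\psi_2(\theta_i)(\lambda_{i-1}-\alpha)(\lambda_i-\alpha)$
for every $\alpha\in\mathbb C$. It follows that for $h\in\Lambda_{18}$,
\begin{equation}
\psi_2\,\Delta((\lambda-\alpha)h)=\Psi(x,\alpha)\,\Delta(h).
\label{eq:norm}
\end{equation}
Indeed, the two sides have degree at most $46$ and agree at $d+1\ge47$ points.

Let $M=m_2m_3\cdots m_{10}$, which has degree $18$. Since $g_{11}M=g_2$, the
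polynomials $D(M),D(\lambda M),D(\lambda^2M)$ lie in $P_4$. So $\Delta(M)$ has
degree at most $8$, and it is nonzero by (\ref{eq:Del}). By (\ref{eq:norm}), the
product of $\Psi(x,\alpha)$ over the $18$ roots $\alpha$ of $M$ divides
$\psi_2^{18}\Delta(M)$. By (\ref{eq:cop}) it divides $\Delta(M)$.

For these roots $\Psi(x,\alpha)=q_2(\alpha)-xq_1(\alpha)$. Hence at most eight
of them, counted with multiplicity, satisfy $q_1(\alpha)\ne0$. So for one of the
nine polynomials $m_N$, both roots are common roots of $q_0$ and $q_1$. These
two real polynomials are linearly independent. They therefore have only one
common root, and it is real.
\qed

\section{A Characterization Of Leonard Pairs}

We can now prove the first of our two main theorems.

\begin{theorem}
\label{th:one}
With reference to Definition \ref{def:fin}, assume $d\ge46$. The following are
equivalent.
\begin{enumerate}
\item $\mu$ has Leonard type.
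\item For $0\le N,K\le d$ the matrix $C_{N,K}$ commutes with a Jacobi matrix.
\item For $2\le N\le11$ and $K\in\{d-1,d\}$ the matrix $C_{N,K}$ commutes with a
Jacobi matrix.
\end{enumerate}
\end{theorem}

{\it Proof.} $(i)\Rightarrow(ii)$: This is Lemma \ref{lem:per}.

$(ii)\Rightarrow(iii)$: Immediate.

$(iii)\Rightarrow(i)$: Take $N$ and $\alpha$ from Lemma \ref{lem:loop}, and put
$g=g_{N+1}(\lambda-\alpha)^{2N+1}$. This edge function has no zero entry.
Reparametrize the conic by $1/(\lambda-\alpha)$, and call the new parameter
$\lambda$ again. Lemma \ref{lem:g} becomes
\begin{equation}
\Omega_{2N}=g\Lambda_{2N-1},\qquad\qquad\Omega_{2N+2}=g\Lambda_{2N+1}.
\label{eq:two}
\end{equation}
The new $q_0,q_1$ form a basis of $\Lambda_1$, and we may take the new $q_2$ to
be monic of degree two. Define $\Psi$ by (\ref{eq:Psi}) for the new parameter.
Then $\psi_2=1$ and (\ref{eq:inc}) still holds. So the functions
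$R_k=\nabla(g\lambda^k)$ satisfy
\begin{equation}
R_{k+2}+\psi_1R_{k+1}+\psi_0R_k=0,\qquad k\ge0,
\label{eq:rec}
\end{equation}
at each $\theta_i$. For $k\le2N-1$ every term has degree at most $2N+4\le d$,
so (\ref{eq:rec}) is then an identity of polynomials.

By (\ref{eq:two}) we have $\deg R_{2N-1}\le2N$, $\deg R_{2N}\ge2N+1$ and
$\deg R_{2N+1}\le2N+2$. Taking $k=2N-1$ in (\ref{eq:rec}) gives
$\deg(\psi_1R_{2N})\le2N+2$, so $\deg\psi_1\le1$. This says that $q_0$ is
constant. Consequently $\deg q_1=1$, $\deg\psi_1=1$, $\deg\psi_0=2$ and
$\deg R_{2N}=2N+1$. Downward induction in (\ref{eq:rec}) now gives
$R_k\in P_{k+1}$ for $k\le2N+1$. Upward induction gives the same for all $k<d$.

The edge functions $\xi$ and $\eta$ now have degrees one and two in $\lambda$.
Hence $[1,x^n]\in\Lambda_{n-1}$ for $n\ge1$. Let $A^*$ be the symmetric
tridiagonal map with current $g$ whose diagonal entries are chosen so that
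$A^*1=0$. It is irreducible. By (\ref{eq:green}),
$$A^*x^n=\nabla(g\,[1,x^n])\in P_n,\qquad1\le n\le d.$$
A symmetric map that preserves each $P_n$ is diagonal in the basis
$p_0,\ldots,p_d$. So $\mu$ has Leonard type.
\qed

\section{Operators That Respect A Cutoff}

In Sections 6--8 we make two assumptions. The measure $\mu$ has a continuous
positive density $w$ on a nonempty open interval $I$. For all $N\ge0$ and
$c\in I$, the matrix $G_N(c)$ commutes with a Jacobi matrix. This section
combines those matrices into a single operator for each $c$.

Fix $c\in I$ and put $X=A-c$. Let $\mu_-$ and $\mu_+$ be the restrictions of
$\mu$ to $(-\infty,c]$ and $(c,\infty)$.

\begin{lemma}
\label{lem:ang}
A nonzero polynomial that is orthogonal to $P_{n-1}$ for both $\mu_-$ and
$\mu_+$ has at least $n$ zeros in each of $(-\infty,c)$ and $(c,\infty)$.
\end{lemma}

{\it Proof.} Suppose the polynomial $f$ changes sign fewer than $n$ times on
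one side. Then $fg$ has constant sign on that side for some nonzero
$g\in P_{n-1}$. Its integral there is nonzero, since $\mu_-$ and $\mu_+$ have
infinite support.
\qed

\begin{definition}
\rm
Let $\mathcal B_m$ be the space of linear maps $S:P\to P$ that are symmetric for
both $\mu_-$ and $\mu_+$ and satisfy $SP_n\subseteq P_{n+m}$ for all $n$.
\end{definition}

\begin{lemma}
\label{lem:dim}
We have $\dim\mathcal B_m\le(m+1)(m+2)/2$.
\end{lemma}

{\it Proof.} If $S\in\mathcal B_m$ vanishes on $P_{n-1}$, then $Sx^n$ is
orthogonal to $P_{n-1}$ for both measures. The polynomials in $P_{n+m}$ with
this property meet $P_{2n-1}$ only in zero, by Lemma \ref{lem:ang}. So they form
a space of dimension at most $\max(0,m+1-n)$. Now sum over $n\ge0$.
\qed

By Lemma \ref{lem:ang} there is a unique monic quadratic $\pi$ with
$\mu_-(\pi)=\mu_+(\pi)=0$, and $\pi(c)\ne0$.

\begin{lemma}
\label{lem:T}
There is a unique $T\in\mathcal B_1$ with $T1=0$ and $Tx=\pi$. Let $t_n$ be the
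coefficient of $x^{n+1}$ in $Tx^n$. Then $t_0,t_1,\ldots$ are mutually distinct.
\end{lemma}

{\it Proof.} Let $N\ge2$, and view a Jacobi matrix that commutes with $G_N(c)$
as a map $J$ on $P_N$. It is symmetric for $\mu$ and $\mu_-$, and hence for
$\mu_+$. For $n<N$ the polynomial $Jx^n$ has degree exactly $n+1$, while
$Jx^N\in P_N$.

Define $S:P_N\to P_{N+1}$ by $Sf=Jf-(J1)f$. This map is symmetric for both
measures and kills $1$. It is nonzero, since $Sx^N$ has degree $N+1$. By the
proof of Lemma \ref{lem:dim}, such a map is determined by $Sx$, which is a
multiple of $\pi$. Scale $S$ so that $Sx=\pi$. By uniqueness the maps obtained
for different $N$ are restrictions of one map $T$. For $n<N$, the difference
$t_n-t_N$ is a nonzero multiple of the coefficient of $x^{n+1}$ in $Jx^n$. So
$t_n\ne t_N$.
\qed

\section{The Leading Coefficients}

We keep $c$ fixed. This section shows that consecutive terms of the sequence
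$t_0,t_1,\ldots$ lie on a symmetric biquadratic curve.

\begin{lemma}
\label{lem:ind}
Let $k\ge1$. If
$\epsilon_0+\epsilon_1(t_n+t_{n+k})+\epsilon_2t_nt_{n+k}=0$ for all large $n$,
then $\epsilon_0=\epsilon_1=\epsilon_2=0$.
\end{lemma}

{\it Proof.} Subtracting the equations for $n$ and $n+k$ gives
$(\epsilon_1+\epsilon_2t_{n+k})(t_{n+2k}-t_n)=0$. Now use Lemma \ref{lem:T}.
\qed

\begin{lemma}
\label{lem:B2}
The maps $1,X,T$ form a basis of $\mathcal B_1$. Together with $X^2$, $XT+TX$
and $T^2$ they form a basis of $\mathcal B_2$.
\end{lemma}

{\it Proof.} The first three maps are independent because $t_n$ is not
constant. The last three send $x^n$ to polynomials in which $x^{n+2}$ has
coefficients $1$, $t_n+t_{n+1}$ and $t_nt_{n+1}$. Apply Lemmas \ref{lem:ind} and
\ref{lem:dim}.
\qed

\begin{lemma}
\label{lem:B3}
There is a basis $\alpha,\beta,\gamma$ of the polynomials of degree at most two
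such that, for $n\ge1$, we have $\alpha(t_n)\ne0$ and
\begin{equation}
t_{n-1}+t_{n+1}=\frac{\beta(t_n)}{\alpha(t_n)},\qquad\qquad
t_{n-1}t_{n+1}=\frac{\gamma(t_n)}{\alpha(t_n)}.
\label{eq:qrt}
\end{equation}
For each $S\in\mathcal B_3$ there is a polynomial $\nu$ of degree at most three
such that, for $n\ge1$, the coefficient of $x^{n+2}$ in $Sx^{n-1}$ is
$\nu(t_n)/\alpha(t_n)$.
\end{lemma}

{\it Proof.} Send each $S\in\mathcal B_3$ to the sequence of coefficients just
described, indexed by $n\ge1$. The kernel is $\mathcal B_2$, so the image $Y$
has dimension at most $10-6=4$. Let $Y_0$ be the span of the sequences $1$,
$t_{n-1}+t_{n+1}$ and $t_{n-1}t_{n+1}$. By Lemma \ref{lem:ind}, $\dim Y_0=3$ and
each nonzero element of $Y_0$ has infinitely many nonzero terms.

Write $t$ for the sequence $t_n$. The images of
$$X^3,\quad X^2T+TX^2,\quad TXT,\quad XTX,\quad XT^2+T^2X,\quad T^3$$
span $Y_0+tY_0$. So $Y_0+tY_0\subseteq Y$ and $\dim Y/Y_0\le1$. The elements
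$v\in Y_0$ with $tv\in Y_0$ therefore form a space of dimension at least two.
Some nonzero $v$ in this space also has $t^2v\in Y_0$. Since the $t_n$ are
distinct, $v,tv,t^2v,t^3v$ are linearly independent. Hence they form a basis of
$Y$, and the first three form a basis of $Y_0$. Now write the three sequences
that span $Y_0$ as $v\alpha(t)$, $v\beta(t)$ and $v\gamma(t)$.
\qed

Define $\Phi(s,y)=\alpha(s)y^2-\beta(s)y+\gamma(s)$. By (\ref{eq:qrt}),
\begin{equation}
\Phi(t_n,y)=\alpha(t_n)(y-t_{n-1})(y-t_{n+1}),\qquad n\ge1.
\label{eq:Phi}
\end{equation}

\begin{lemma}
\label{lem:div}
A polynomial in $s,y$ that vanishes at $(t_n,t_{n-1})$ and $(t_n,t_{n+1})$ for
all large $n$ is divisible by $\Phi$. Moreover $\Phi(s,y)=\Phi(y,s)$.
\end{lemma}

{\it Proof.} Divide by $\Phi$ in $\R(s)[y]$. The remainder has degree at most
one in $y$, and has two distinct roots for infinitely many values of $s$. So it
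is zero. As $\alpha,\beta,\gamma$ are coprime, Gauss's lemma gives the first
claim. Applying this claim to $\Phi(y,s)$, we get $\Phi(y,s)=\pm\Phi(s,y)$. The
sign is $+$ because $\Phi(t_n,t_n)\ne0$.
\qed

\section{Moving The Cutoff}

We now let $c$ vary. For a function $F$ of $c$, write
$\dot F=w(c)^{-1}\,dF/dc$. Thus the moment $\mu_-(x^k)$ has dot derivative
$c^k$.

The polynomials $\pi,Tx^2,Tx^3,\ldots$ are found in turn as the unique solutions
of the linear equations that express symmetry. By the normal equations, their
coefficients are rational functions of the moments of $\mu_-$, with denominators
that do not vanish on $I$. Hence the coefficients of both $T$ and
$$Z=\dot T$$
are continuously differentiable in $c$. The map $Z$ is symmetric for $\mu$ and
satisfies $Z1=0$ and $ZP_n\subseteq P_{n+1}$.

For a linear map $S:P\to P$ define the bilinear form
$$\delta_S(f,g)=\mu_-(g\,Sf-f\,Sg).$$
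Differentiating the equation $\delta_T=0$ gives
\begin{equation}
\delta_Z(f,g)=(f\,Tg-g\,Tf)(c).
\label{eq:def}
\end{equation}
So $\delta_Z$ vanishes when $f(c)=g(c)=0$. It follows that
$XZX\in\mathcal B_3$. By Lemma \ref{lem:B3} there is a rational function
$\zeta=\nu/\alpha$, depending on $c$, such that $\deg\nu\le3$ and
\begin{equation}
\dot t_n=\zeta(t_n),\qquad n\ge1.
\label{eq:zeta}
\end{equation}

We replace $I$ by a nonempty open subinterval, as follows. By Lemma
\ref{lem:div}, the nine coefficients of $\Phi$ span the solution space of the
linear equations $\Phi(t_n,t_{n\pm1})=0$. By Cramer's rule we may therefore
take $\Phi$ continuously differentiable on a subinterval. Shrinking to where
$\deg\alpha$ is largest, we may also assume $\deg\alpha$ is constant.

Differentiating the equations $\Phi(t_n,t_{n\pm1})=0$, we get
\begin{equation}
\Phi_s\,\dot t_n+\Phi_y\,\dot t_{n\pm1}+\dot\Phi=0
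\quad\mbox{at }(t_n,t_{n\pm1}),\qquad n\ge1.
\label{eq:lin}
\end{equation}
Put $H=\Phi_s\,\zeta(s)+\Phi_y\,\zeta(y)+\dot\Phi$. By (\ref{eq:zeta}),
(\ref{eq:lin}) and Lemma \ref{lem:div},
\begin{equation}
\Phi\mbox{ divides the polynomial }\alpha(s)\alpha(y)H.
\label{eq:H}
\end{equation}

\begin{lemma}
For each $c\in I$ the function $\zeta$ is a polynomial.
\end{lemma}

{\it Proof.} Suppose $\zeta$ has a pole at $a\in\mathbb C$. Then $\alpha(a)=0$,
so $\zeta(y)=\zeta_2y^2+O(y)$ as $y\to\infty$, for some constant $\zeta_2$. For
generic $s$, the function $H/\Phi-2\zeta_2y$ is then bounded as $y\to\infty$. By
(\ref{eq:H}),
$$\frac H\Phi-2\zeta_2y=\frac{U(s,y)}{\alpha(s)\alpha(y)},$$
where $U$ is a polynomial of degree at most $\deg\alpha$ in $y$. Expand both
sides in a Laurent series about $s=a$. The leading coefficient on the left is a
nonzero multiple of
$$\frac{\Phi_s(a,y)}{\Phi(a,y)}
=\frac{\alpha'(a)y^2-\beta'(a)y+\gamma'(a)}{-\beta(a)y+\gamma(a)}.$$
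So this function of $y$ is bounded at infinity, and its poles are roots of
$\alpha$. It is not constant, because $\alpha,\beta,\gamma$ span the polynomials
of degree at most two. Boundedness gives $\alpha'(a)=0$, so $a$ is a double root
of $\alpha$. The function must have a pole, so $\Phi(a,a)=0$.

Subtract $a$ from $s$, from $y$ and from each $t_n$, and rescale $\Phi$. By
symmetry $\Phi$ becomes $s^2y^2+\phi_1sy+\phi_2(s+y)$. Now (\ref{eq:qrt}) gives
$t_{n-1}t_nt_{n+1}=\phi_2$, with $t_n\ne0$ for $n\ge1$. Hence
$t_{n+2}=t_{n-1}$, contrary to Lemma \ref{lem:T}.
\qed

\begin{lemma}
\label{lem:const}
Each $t_n$ is constant on $I$.
\end{lemma}

{\it Proof.} The polynomial $\zeta$ has degree at most $3-\deg\alpha$. Since
$\Phi$ has no factor in one variable alone, (\ref{eq:H}) shows that $\Phi$
divides $H$. In particular the top homogeneous part of $\Phi$ divides that of
$H$. We first show $\deg\zeta\le1$. There is nothing to prove if $\deg\alpha=2$.

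Assume $\deg\alpha=1$ on $I$. Then $\Phi$ and $\dot\Phi$ have total degree at
most three, and the top part of $\Phi$ is a multiple of $sy(s+y)$. If
$\deg\zeta=2$, the top part of $H$ is a multiple of $sy(s^2+sy+y^2)$. This is not
divisible by $s+y$.

Assume $\deg\alpha=0$ on $I$, and normalize so that $\alpha=1$. Then $\Phi$ and
$\dot\Phi$ have total degree at most two, the top part of $\Phi$ is
$s^2-bsy+y^2$, and $t_{n-1}-bt_n+t_{n+1}$ is independent of $n$. Suppose
$k=\deg\zeta\ge2$ for some $c$. The coefficients of $\zeta$ are continuous in
$c$ by (\ref{eq:zeta}), so $k\in\{2,3\}$ throughout an open interval $I'$. There
the top part of $H$ is a multiple of $(2s-by)s^k+(2y-bs)y^k$. Write
$b=q+q^{-1}$ with $q\in\mathbb C$. Substituting $s=1$, $y=q$ gives
$$(1-q^2)(1-q^{k-1})=0.$$
So $b=2$ throughout $I'$, or $b=-2$ throughout $I'$. Accordingly
$$t_n=\epsilon_0+\epsilon_1n+\epsilon_2n^2\qquad\mbox{or}\qquad
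t_n=\epsilon_0+(-1)^n(\epsilon_1+\epsilon_2n),$$
with differentiable coefficients $\epsilon_j$. Choose $c\in I'$ with
$\epsilon_2\ne0$ if possible; otherwise $\epsilon_2=\dot\epsilon_2=0$ and we take
any $c\in I'$. Since the $t_n$ are distinct, in each case $|t_n|\to\infty$ and
$\dot t_n=O(|t_n|)$. This contradicts (\ref{eq:zeta}) and $k\ge2$.

We have shown $\deg\zeta\le1$. As $\Phi$ divides $H$, we have $H(t_1,t_0)=0$.
Compare this with (\ref{eq:lin}) for $n=1$. By (\ref{eq:Phi}) we have
$\Phi_y(t_1,t_0)\ne0$, so $\dot t_0=\zeta(t_0)$. But $t_0=0$ and $t_1=1$ for all
$c$. Hence $\zeta(0)=\zeta(1)=0$, and so $\zeta=0$.
\qed

By Lemma \ref{lem:const} the map $Z$ preserves each $P_n$. Since it is symmetric
for $\mu$,
$$Zp_n=\lambda_np_n,\qquad\lambda_0=0,$$
where the scalars $\lambda_n$ depend on $c$. Let $E$ be the projection
$f\mapsto f-\mu(f)$. With $f=(x-c)^2$ and $g=(x-c)^3$ we have
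\begin{equation}
\delta_E(f,g)=\mu_-(f)\mu_+(g)-\mu_-(g)\mu_+(f)>0,\qquad\qquad\delta_Z(f,g)=0.
\label{eq:E}
\end{equation}
Also $\delta_Z(1,x)=\pi(c)\ne0$. So $Z$ and $E$ are linearly independent.

\begin{lemma}
\label{lem:plane}
The span of $Z$ and $E$ does not depend on $c\in I$.
\end{lemma}

{\it Proof.} We now have $XZX\in\mathcal B_2$. By Lemma \ref{lem:B2},
\begin{equation}
XZX=aT^2+b(XT+TX)+eT+e_2X^2+e_1X+e_0
\label{eq:XZX}
\end{equation}
for some scalars depending on $c$. Comparing leading coefficients,
\begin{equation}
\lambda_n=a\,t_{n-1}t_n+b\,(t_{n-1}+t_n)+e_2,\qquad n\ge1.
\label{eq:lam}
\end{equation}
Here $(a,b)\ne(0,0)$, since $Z$ is not a multiple of $E$. It suffices to show
that the ratio $a:b$ does not depend on $c$.

Put $R=aT^2+bTX+eT$. Apply (\ref{eq:XZX}) to $f\in P$ and evaluate at $c$ to get
$(Rf)(c)=-e_0f(c)$. Now consider
$$S=a(TZ+ZT)+b(XZ+ZX)+eZ.$$
If $W$ is $X$ or $T$, then (\ref{eq:def}) gives
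$$\delta_{WZ+ZW}(f,g)=\delta_Z(f,Wg)+\delta_Z(Wf,g)=(f\,TWg-g\,TWf)(c).$$
Hence $\delta_S(f,g)=(f\,Rg-g\,Rf)(c)=0$, and so $S\in\mathcal B_1$. By Lemma
\ref{lem:B2}, the sequence $(at_n+b)(\lambda_n+\lambda_{n+1})$ is a linear
combination of $1$ and $t_n$. Substituting (\ref{eq:lam}) and (\ref{eq:qrt}), we
find that
$$(as+b)^2\,\beta(s)/\alpha(s)$$
is a polynomial of degree at most two. The rational function $\beta/\alpha$ is
not constant, so $-b/a$ is its unique pole in $\mathbb C\cup\{\infty\}$. By
Lemma \ref{lem:const} and (\ref{eq:qrt}), $\beta/\alpha$ does not depend on $c$.
\qed

\begin{lemma}
\label{lem:ode}
There exist $0\ne\sigma\in P_2$ and $\tau\in P_1$ such that every $p_n$ is an
eigenvector of $f\mapsto\sigma f''+\tau f'$.
\end{lemma}

{\it Proof.} By Lemma \ref{lem:plane} we have $dZ/dc=\kappa_1Z+\kappa_2E$, with
$\kappa_1,\kappa_2$ continuous on $I$. Differentiate (\ref{eq:def}) in $c$ with
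$f,g$ held fixed. At a point $c$ where $f(c)=g(c)=0$, the result is
\begin{equation}
\kappa_2\,\delta_E(f,g)=(f'\,Tg-g'\,Tf)(c).
\label{eq:second}
\end{equation}
Taking $f,g$ as in (\ref{eq:E}) gives $\kappa_2=0$. Therefore $Z=\kappa(c)L$,
where $\kappa$ is continuously differentiable and never zero, and $L$ is a fixed
map with eigenvectors $p_0,p_1,\ldots$.

Taking $f=x-c$ in (\ref{eq:second}) gives $(Tg)(c)=\pi(c)g'(c)$ whenever
$g(c)=0$. As $T1=0$, this holds for all $g\in P$. Now (\ref{eq:def}) with $f=1$
reads
$$\int_{(-\infty,c]}Lg\,d\mu=r(c)\,g'(c),$$
where $r(c)=-\pi(c)/\kappa(c)\ne0$. Differentiating once more, we get
$$Lg=(r/w)\,g''+(r'/w)\,g'\qquad\mbox{on }I.$$
The cases $g=x$ and $g=x^2$ show that $r'/w$ and $r/w$ agree on $I$ with
polynomials $\tau\in P_1$ and $0\ne\sigma\in P_2$. So $Lg=\sigma g''+\tau g'$ for
all $g\in P$.
\qed

\section{A Characterization Of The Classical Measures}

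The second main theorem follows at once.

\begin{theorem}
\label{th:two}
Assume $\mu$ has a continuous positive density on a nonempty open interval $I$.
The following are equivalent.
\begin{enumerate}
\item $\mu$ is classical.
\item For $N\ge0$ and $c\in\R$ the matrix $G_N(c)$ commutes with a Jacobi matrix.
\item For $N\ge0$ and $c\in I$ the matrix $G_N(c)$ commutes with a Jacobi matrix.
\end{enumerate}
\end{theorem}

{\it Proof.} Lemma \ref{lem:gru} gives $(i)\Rightarrow(ii)$, and
$(ii)\Rightarrow(iii)$ is immediate. Lemma \ref{lem:ode} and Theorem
\ref{th:boc} give $(iii)\Rightarrow(i)$.
\qed

The interval $I$ may be arbitrarily short. Apart from finite moments, nothing is
assumed about $\mu$ outside $I$.

\section{Examples}

Our two examples show that neither theorem holds with just one cutoff.

\begin{example}
\rm
Fix $N$, and let $w_0,\ldots,w_d$ be binomial masses at $0,\ldots,d$. This
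measure has Leonard type, with an arithmetic eigenvalue sequence as in
\cite{Har}. Form a new measure with masses proportional to $(i+1)^{2N}w_i$ at the
points $\theta_i=-1/(i+1)$. In the point basis the subspace $P_N$ is unchanged.
So $C_{N,K}$ is unchanged, and commutes with a Jacobi matrix for every $K$.
However
$$\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}
=\frac{3i(i+1)}{(i-1)(i+2)},\qquad2\le i\le d-1,$$
whereas for a Leonard pair this ratio is independent of $i$ \cite{Ter}. For
$d\ge4$ the new measure therefore does not have Leonard type.
\end{example}

\begin{example}
\rm
Fix $c$, and let $\mu$ have density $w$ proportional to $(x-c)^2e^{-x^2/2}$. This
measure is not classical. The map $Tf=w^{-1}\big((x-c)wf'\big)'$ lies in
$\mathcal B_1$, and $Tx^n=-nx^{n+1}+\cdots$. As in Lemma \ref{lem:gru}, the matrix
$G_N(c)$ commutes with a Jacobi matrix for every $N$.
\end{example}

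\begin{note}
\rm
The bound $d\ge46$ is what our proof gives, and we do not claim it is sharp. We
have not proved the analog of Theorem \ref{th:one} with $\Pi Q\Pi$ in place of
$Q\Pi Q$. We have not treated discrete measures with infinite support, or
commuting matrices of larger bandwidth.
\end{note}

\begin{thebibliography}{99}

\bibitem{Boc}
S. Bochner, \"Uber Sturm-Liouvillesche Polynomsysteme, {\it Math. Z.} 29 (1929)
730--736.

\bibitem{CY}
W. R. Casper and M. Yakimov, Integral operators, bispectrality and growth of
Fourier algebras, {\it J. Reine Angew. Math.} 766 (2020) 151--194.

\bibitem{CS}
K. Castillo and B. Shapiro, The solution of the Bochner--Krall problem,
arXiv:2611.11742.

\bibitem{Chi}
T. S. Chihara, {\it An Introduction to Orthogonal Polynomials}, Gordon and
Breach, New York, 1978.

\bibitem{CNV}
N. Cramp\'e, R. I. Nepomechie and L. Vinet, Free-fermion entanglement and
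orthogonal polynomials, {\it J. Stat. Mech.} (2019) 093101.

\bibitem{DG}
J. J. Duistermaat and F. A. Gr\"unbaum, Differential equations in the spectral
parameter, {\it Comm. Math. Phys.} 103 (1986) 177--240.

\bibitem{GH}
Y. Grabovsky and N. Hovsepyan, On the commutation properties of finite
convolution and differential operators I: commutation, {\it Results Math.} 76
(2021).

\bibitem{Gru81}
F. A. Gr\"unbaum, Toeplitz matrices commuting with tridiagonal matrices,
{\it Linear Algebra Appl.} 40 (1981) 25--36.

\bibitem{Gru82}
F. A. Gr\"unbaum, A remark on Hilbert's matrix, {\it Linear Algebra Appl.} 43
(1982) 119--124.

\bibitem{Gru83}
F. A. Gr\"unbaum, A new property of reproducing kernels for classical orthogonal
polynomials, {\it J. Math. Anal. Appl.} 95 (1983) 491--500.

\bibitem{GLP}
F. A. Gr\"unbaum, L. Longhi and M. Perlstadt, Differential operators commuting
with finite convolution integral operators: some non-abelian examples,
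{\it SIAM J. Appl. Math.} 42 (1982) 941--955.

\bibitem{GVZ}
F. A. Gr\"unbaum, L. Vinet and A. Zhedanov, Algebraic Heun operator and
band-time limiting, {\it Comm. Math. Phys.} 364 (2018) 1041--1068.

\bibitem{Har}
B. Hartwig, Three mutually adjacent Leonard pairs, {\it Linear Algebra Appl.}
408 (2005) 19--39.

\bibitem{Leo}
D. A. Leonard, Orthogonal polynomials, duality and association schemes,
{\it SIAM J. Math. Anal.} 13 (1982) 656--663.

\bibitem{NT}
K. Nomura and P. Terwilliger, Linear transformations that are tridiagonal with
respect to both eigenbases of a Leonard pair, {\it Linear Algebra Appl.} 420
(2007) 198--207.

\bibitem{Per}
R. K. Perline, Discrete time-band limiting operators and commuting tridiagonal
matrices, {\it SIAM J. Algebraic Discrete Methods} 8 (1987) 192--195.

\bibitem{Pst}
M. Perlstadt, A property of orthogonal polynomial families with polynomial
duals, {\it SIAM J. Math. Anal.} 15 (1984) 1043--1054.

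\bibitem{Sle}
D. Slepian, Some comments on Fourier analysis, uncertainty and modeling,
{\it SIAM Rev.} 25 (1983) 379--393.

\bibitem{SZ}
V. Spiridonov and A. Zhedanov, Elliptic grids, rational functions, and the
Pad\'e interpolation, {\it Ramanujan J.} 13 (2007) 285--310.

\bibitem{Ter}
P. Terwilliger, Two linear transformations each tridiagonal with respect to an
eigenbasis of the other, {\it Linear Algebra Appl.} 330 (2001) 149--203.

\end{thebibliography}

\end{document}
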